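\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\sphere}{\mathbb S^3}
\newcommand{\JSJ}{\mathcal C}

\title{Meridians of handlebody-knots with homeomorphic exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the Gordon-Luecke theorem, a homeomorphism between non-trivial knot exteriors preserves the meridian. We determine how far this can fail for acylindrical handlebody-knots. A homeomorphism between their exteriors always sends some meridian to a loop that meets a meridian at most $14$ times, and the bound $14$ is attained by hyperbolic handlebody-knots of every large genus. In the presence of essential annuli, we find a meridian that meets the boundary of the JSJ annuli at most $10$ times. Consequently, any two handlebodies that fill a $\partial$-irreducible $3$-manifold to the $3$-sphere are at universally bounded Hempel distance.
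\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be the exterior of a genus $g$ handlebody-knot in $\sphere$, and $\Sigma:=\partial M$. A \emph{spherical filling} of $M$ is a handlebody $H$ glued to $M$ along $\Sigma$ so that $M\cup H\cong\sphere$. Its \emph{meridians} are the essential simple loops in $\Sigma$ that bound disks in $H$. Two handlebody-knots and a homeomorphism between their exteriors amount to two spherical fillings $H,H'$ of one manifold. We compare them by
\[
\Delta(H,H'):=\min i(m,m'),\qquad d(H,H'):=\min d(m,m'),
\]
where $m,m'$ run over the meridians of $H,H'$, respectively, $i$ is the geometric intersection number, and $d$ is the distance in the curve graph of $\Sigma$. Thus $d(H,H')$ is the Hempel distance \cite{Hem} of the Heegaard splitting $H\cup_\Sigma H'$.

If $g=1$ and $M$ is $\partial$-irreducible, then $\Delta(H,H')=0$; this is the theorem of Gordon-Luecke \cite{GL}. In higher genus the exterior no longer determines the handlebody-knot, by Motto \cite{Mot} and Lee-Lee \cite{LL}, even when it is hyperbolic, by Bellettini-Paolini-Wang \cite{BPW}. Wang \cite{Wan} uses the JSJ decomposition and the annulus classification of Koda-Ozawa \cite{KO} to record some of the missing information in genus two, and Koda-Ozawa-Wang \cite{KOW} solve the exterior problem for a family of cylindrical handlebody-knots. The usual way to produce two spherical fillings is to cut $H$ along meridian disks and twist along a disk or an annulus in the exterior of the result. Such a twist preserves a meridian, so $\Delta(H,H')=0$ again.

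The general results in the literature depend on $M$ or on $g$. When $M$ is hyperbolic, Lackenby \cite{Lac} shows that every spherical filling has a meridian whose length is bounded in terms of $g$. Li \cite{Li2} shows that a gluing map that is complicated enough relative to $M$ does not yield $\sphere$, and Matou\v sek-Sedgwick-Tancer-Wagner \cite{MSTW} find a spherical filling with a meridian that is short in a given triangulation. The present work asks what remains of the Gordon-Luecke theorem uniformly in $M$ and $g$.

\subsection{Main results}
We call $M$ \emph{acylindrical} if it is $\partial$-irreducible and contains no essential annulus; essential tori are allowed. From now on $g\geq2$.

\begin{theorem}[Theorem \ref{teo:fourteen}]\label{intro:fourteen}
Any two spherical fillings $H,H'$ of an acylindrical handlebody-knot exterior satisfy $\Delta(H,H')\leq 14$.
\end{theorem}

The bound is optimal. In particular, two spherical fillings need not have a common meridian, or even a pair of disjoint meridians.

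\begin{theorem}[Theorem \ref{teo:sharp}]\label{intro:sharp}
For every $g\geq600$, there is a hyperbolic genus $g$ handlebody-knot exterior with spherical fillings $H,H'$ such that
\[\Delta(H,H')=14\quad\text{and}\quad d(H,H')=2.\]
The two handlebody-knots are inequivalent, even up to mirror image.
\end{theorem}

When $M$ is cylindrical, the JSJ decomposition locates a meridian. Denote by $\JSJ\subset\Sigma$ the multicurve formed by the boundary loops of the characteristic annuli of $M$, one from each isotopy class. It depends only on $M$.

\begin{theorem}[Theorem \ref{teo:ten}]\label{intro:ten}
If $M$ is $\partial$-irreducible, then every spherical filling of $M$ has a meridian $m$ with $i(m,\JSJ)\leq10$.
\end{theorem}

For comparison, in genus two an annulus of type $2$ or $3$ in \cite{KO} has its boundary disjoint from a meridian, whereas an annulus of type $4$ does not. Theorem \ref{intro:ten} holds in every genus and needs no classification of annuli. Together the three theorems give the following.

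\begin{corollary}[Corollary \ref{cor:distance}, Theorem \ref{teo:sharp}]
Let $H,H'$ be spherical fillings of a $\partial$-irreducible handlebody-knot exterior $M$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $d(H,H')\leq16$, and $d(H,H')\leq4$ if $g\geq8$.
\item If $M$ is acylindrical and $g\geq8$, then $d(H,H')\leq2$. Equality occurs in every genus $g\geq600$.
\end{enumerate}
\end{corollary}

Thus, for $g\geq 8$, removing a handlebody-knot with $\partial$-irreducible exterior and regluing it by a map of distance at least $5$ never returns $\sphere$, whatever the handlebody-knot is.

The count behind Theorem \ref{intro:fourteen}, five families of arcs at one boundary loop against three families per boundary loop of the other surface, goes back to Scharlemann-Wu \cite{SW}. They obtain the number $14$ for certain pairs of $2$-handle additions, using essential surfaces. A spherical filling need not provide an essential surface, only a strongly irreducible one \cite{Li}, and then an annulus built from parallel arcs may well be $\partial$-parallel. We overcome this in Section \ref{sec:planar} by a two-parameter argument modeled on \cite{GL,RS}, and a version for arcs of Scharlemann's no nesting lemma \cite{Sch}. The upper bounds follow in Section \ref{sec:bounds}. For Theorem \ref{intro:sharp}, in Section \ref{sec:examples} we plumb two planar surfaces along a cube, and then make the result hyperbolic by a modification that neither filling detects, in the spirit of Kawauchi's imitations \cite{Kaw}.

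We do not know whether the constants $10$, $16$ and $4$ are optimal, and our examples leave small genus open.

\begin{problem}
Do any two spherical fillings of a hyperbolic genus two handlebody-knot exterior have a common meridian?
\end{problem}

\subsection{Convention}
We work in the smooth category, with corners. Manifolds are compact and orientable, and submanifolds are proper and in general position, unless the context indicates otherwise. A \emph{curve} in a surface is a simple loop or arc. It is \emph{trivial} if it bounds or cuts off a disk. A surface other than a disk is \emph{essential} if it is incompressible, $\partial$-incompressible and not $\partial$-parallel. A $3$-manifold is \emph{simple} if it is irreducible and $\partial$-irreducible and contains no essential annulus or torus. Given a multicurve $\alpha\subset\partial N$, we denote by $N[\alpha]$ the result of attaching $2$-handles to $N$ along $\alpha$.

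In an irreducible, $\partial$-irreducible $3$-manifold, an incompressible annulus is $\partial$-parallel if and only if its spanning arc is homotopic into the boundary, relative to its endpoints \cite{Wal}.

\section{Planar surfaces}\label{sec:planar}

In Sections \ref{sec:planar} and \ref{sec:bounds}, $M$ is a $\partial$-irreducible handlebody-knot exterior. It is irreducible, and $\pi_1(\Sigma)\rightarrow\pi_1(M)$ is injective.

\subsection{Admissible surfaces}
Let $P$ be a connected surface that separates $M$ into $M_+$ and $M_-$. An \emph{upper} (resp.\ \emph{lower}) \emph{disk} is a compressing or $\partial$-compressing disk of $P$ in $M_+$ (resp.\ $M_-$). The non-trivial curve in which it meets $P$ is called \emph{upper} (resp.\ \emph{lower}). These properties depend only on the isotopy class of the curve in $P$.

\begin{definition}
The surface $P$ is \emph{strongly irreducible} if it has upper and lower disks, and every upper disk meets every lower disk. A surface is \emph{admissible} if its boundary loops are non-trivial in $\Sigma$, and it is either essential or strongly irreducible. A curve in it is \emph{marked} if it is upper or lower; an essential surface has no marked curves.
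\end{definition}

For a strongly irreducible surface,
\begin{equation}\label{eq:star}
\text{an upper curve and a lower curve cannot be isotoped to be disjoint.}
\end{equation}
The next result is \cite[Theorem 3]{Li}, where strongly irreducible surfaces in our sense are called $\partial$-strongly irreducible. The third alternative in Li's statement is reduced to the essential case in \cite{MSTW}.

\begin{theorem}[Li]\label{teo:li}
Given a spherical filling $H$ of $M$, there is a connected admissible planar surface $P\subset M$ such that all but at most one of the components of $\partial P$ are meridians of $H$.
\end{theorem}

Disjoint non-trivial arcs in a surface with $\chi<0$ fall into \emph{families} of parallel arcs. Each family fills a band, whose two \emph{ends} are intervals in the boundary.

\begin{lemma}\label{lm:valence}
Let $P$ be as in Theorem \ref{teo:li}, with $k$ meridians in its boundary. Then either $P$ is an essential annulus or $\chi(P)<0$. In the latter case, any set of disjoint non-trivial arcs in $P$ falls into at most $3(k-1)$ families, and some meridian in $\partial P$ contains at most five ends.
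\end{lemma}
\begin{proof}
As $M$ is $\partial$-irreducible, $P$ is not a disk. A strongly irreducible annulus would be incompressible and $\partial$-parallel to both sides, forcing $g=1$. If $\chi(P)<0$, there are at most $-3\chi(P)\leq3(k-1)$ families, and hence fewer than $6k$ ends.
\end{proof}

\subsection{Sweep-outs}
We use the following \emph{disk exchange} repeatedly. Let $E$ be an embedded disk transverse to an admissible surface $P$, where $\partial E$ is either a loop $c$ or the union of an arc $c$ and an arc in $\Sigma$. Assume $c$ is disjoint from $P$ or is a non-trivial curve in $P$, and that all components of $(E-c)\cap P$ are trivial in $P$. Exchanging subdisks of $E$ for innermost and outermost subdisks of $P$ gives a disk of the same kind, with the same $c$, that misses $P$ away from $c$. In particular, if $c\subset P$, then $c$ is marked.

\begin{lemma}\label{lm:sweep}
Let $P$ be admissible and strongly irreducible. Let $\kappa$ be empty, or an arc disjoint from $P$, from some upper disk and from some lower disk. Let $F\subset M$ be an embedded surface with $\partial F\subset\Sigma\cup\kappa$. Then, after an ambient isotopy of $P$ that fixes $\kappa$, no component of $P\cap F$ is marked in $P$.
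\end{lemma}
\begin{proof}
A regular neighborhood of either disk is a ball that meets $\Sigma$ in at most one disk. Hence it can be shrunk and moved off $F$, keeping $\kappa$ fixed. Take a generic isotopy from a position of $P$ in which the lower disk misses $F$ to one in which the upper disk misses $F$. By \eqref{eq:star}, $P\cap F$ has no upper component at the start, no lower component at the end, and never both kinds at once. The intersections just before and just after a tangency are isotopic in $P$ to the intersections with two disjoint parallel copies of $F$. By \eqref{eq:star} again, one cannot pass directly from having a lower component to having an upper one. So at some time there is neither.
\end{proof}

\begin{lemma}[No nesting]\label{lm:nesting}
Let $c$ be a non-trivial arc in an admissible surface $P$. If $c$ and an arc in $\Sigma$ bound an embedded disk $E\subset M$ transverse to $P$, then $c$ is marked.
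\end{lemma}
\begin{proof}
Suppose otherwise. By disk exchange, some component of $(E-c)\cap P$ is non-trivial in $P$. Among these, one that cuts off a smallest subdisk of $E$ away from $c$ is marked. Thus $P$ is strongly irreducible and has, say, an upper disk disjoint from $c$.

Push $c$ slightly into $M_+$ to get an arc $\kappa$, which misses this upper disk and all lower disks. Shortening or extending $E$ along $c$ gives a disk $E'$ bounded by $\kappa$ and an arc in $\Sigma$. By Lemma \ref{lm:sweep}, we may isotope $P$, fixing $\kappa$, so that no component of $P\cap E'$ is marked. Then all components are trivial in $P$, as above, and disk exchange makes $E'$ disjoint from $P$. Undoing the isotopy, we see that $c$ is homotopic in $M_+$ into $\Sigma_+:=\Sigma\cap M_+$, relative to its endpoints.

Double $M_+$ along $\Sigma_+$. By Dehn's lemma, the double of $c$ bounds a disk, and this disk meets $\Sigma_+$ in one arc and some loops. The surface $\Sigma_+$ is incompressible in $M_+$, because $\Sigma$ is incompressible and the loops of $\partial P$ are non-trivial. So the loops can be removed, and half of the resulting disk shows that $c$ is upper, a contradiction.
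\end{proof}

Given transverse admissible surfaces $P,Q$, call an arc of $P\cap Q$ \emph{good} if it is marked neither in $P$ nor in $Q$.

\begin{proposition}\label{prop:position}
Any two admissible surfaces $P,Q$ can be isotoped so that all but at most four arcs of $P\cap Q$ are good.
\end{proposition}
\begin{proof}
For each of $P,Q$ that is strongly irreducible, fix an upper and a lower disk. Choose small disjoint half-balls $O_P,O_Q$ at $\Sigma$ that miss both surfaces and these disks. Let $\varphi_s$, $s\in[-1,1]$, be an ambient isotopy fixing $O_Q$ such that $\varphi_1$ sends the upper disk of $P$ into $O_P$, and $\varphi_{-1}$ sends the lower disk into $O_P$. If $P$ is essential, let $\varphi_s$ be the identity. Define $\psi_t$ likewise for $Q$, fixing $O_P$. For $z=(s,t)$ in the square $[-1,1]^2$, set
\[P_z:=\varphi_s(P),\qquad Q_z:=\psi_t(Q).\]
Then $Q_z$ misses $O_P$. By \eqref{eq:star}, $P_z\cap Q_z$ contains no lower curve of $P_z$ when $s$ is near $1$, and no upper curve when $s$ is near $-1$. The same holds with $P,s$ replaced by $Q,t$. These conditions survive a small perturbation of the family.

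A \emph{tangency} is a point where $P_z,Q_z$, or their boundaries, are tangent. By jet transversality \cite{Cer}, after a perturbation the parameters without tangencies, called \emph{regular}, form an open dense set, and every other parameter has one of the following.
\begin{itemize}
\item At most two tangencies, each an interior Morse tangency or a quadratic tangency of the boundaries.
\item One tangency, which is an interior birth-death, a cubic tangency of the boundaries, or a Morse tangency of the surfaces at a boundary point.
\end{itemize}
In each local model, the number of branches of $P_z\cap Q_z$ leaving the tangency, plus the number of arc endpoints that a perturbation can create near it, is at most four. Call a component of $P_z\cap Q_z$ \emph{stable} if it contains no tangency. Stable arcs persist at all nearby parameters, and at a nearby regular parameter the remaining arcs have at most eight endpoints. So it suffices to find $z$ at which all stable arcs are good.

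Let $X_+$ be the union of the side $s=1$ and the closure of the set of regular $z$ for which $P_z\cap Q_z$ contains an upper curve of $P_z$. Define $X_-$ using the side $s=-1$ and lower curves, and define $Y_\pm$ in the same way for $Q$. The function
\[f_P(z):=\operatorname{dist}(z,X_-)-\operatorname{dist}(z,X_+)\]
is positive on the side $s=1$ and negative on the side $s=-1$. The corresponding function $f_Q$ behaves similarly on the sides $t=\pm1$. By the Poincar\'e-Miranda theorem, they have a common zero $z$.

Either $z\notin X_+\cup X_-$ or $z\in X_+\cap X_-$. In the former case, no stable arc is marked in $P_z$. In the latter, a stable upper arc would persist at a nearby regular parameter where the intersection also contains a lower curve, contradicting \eqref{eq:star}; stable lower arcs are excluded in the same way. The same argument applies to $Q_z$.
\end{proof}

\section{Upper bounds}\label{sec:bounds}

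\subsection{Parallel arcs}
The surfaces given by Proposition \ref{prop:position} need not have their boundaries in minimal position, so we count classes of intersection points. Let $\alpha,\beta\subset\Sigma$ be transverse non-trivial simple loops. Two points of $\alpha\cap\beta$ are \emph{equivalent} if they are joined by a path in $\alpha$ and a path in $\beta$ that are homotopic in $\Sigma$, relative to their endpoints.

The number $i(\alpha,\beta)$ counts the $\pi_1(\Sigma)$-orbits of pairs of lifts of $\alpha,\beta$ whose endpoints at infinity are linked. A linked pair meets in an odd number of points, which project bijectively onto an equivalence class, and different orbits give different classes. Therefore
\begin{equation}\label{eq:odd}
i(\alpha,\beta)\leq\#\{\text{equivalence classes with an odd number of points}\}.
\end{equation}

\begin{lemma}\label{lm:trivial}
Let $P,Q$ be transverse admissible surfaces. A good arc is trivial in $P$ if and only if it is trivial in $Q$, and in that case its two endpoints are equivalent.
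\end{lemma}
\begin{proof}
If the arc cuts a disk off from one surface, then it is trivial in the other by Lemma \ref{lm:nesting}. The two disks show that the subarcs of $\partial P$ and $\partial Q$ joining its endpoints are homotopic in $M$, and hence in $\Sigma$.
\end{proof}

The annulus in the next proof is the familiar one from Dehn surgery theory; see \cite{Gor}.

\begin{lemma}\label{lm:parallel}
Suppose $M$ is acylindrical, and $P,Q$ are transverse connected admissible surfaces with $\chi<0$. Let $e,e'$ be good non-trivial arcs that cobound a band $B_P\subset P$ and a band $B_Q\subset Q$. Then the endpoints of $e,e'$ at either end of $B_P$ are equivalent.
\end{lemma}
\begin{proof}
Let $c\neq e,e'$ be an arc of $B_P\cap B_Q$. If $c$ is parallel to $e$ in one of the bands, then it is non-trivial and not marked in that surface. By Lemma \ref{lm:nesting}, it is non-trivial in the other surface, so it is parallel to $e$ in both bands, and it is good. By induction on the number of such arcs, we may assume there is none.

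All components of $B_P\cap B_Q$ other than $e,e'$ are now trivial in both bands. Remove them by exchanging subdisks of $B_Q$ for parallel copies of innermost and outermost subdisks of $B_P$. The ends of $B_Q$ change only by homotopies in $\Sigma$, relative to their endpoints. We obtain an embedded annulus or M\"obius band $A=B_P\cup B_Q$.

Suppose $A$ is a M\"obius band. Since $\sphere$ contains no projective plane, $\partial A$ is non-trivial in $\Sigma$. The frontier of a regular neighborhood of $A$ is then an incompressible annulus, hence $\partial$-parallel. This makes $M$ a solid torus, a contradiction.

So $A$ is an annulus. If it is incompressible, then it is $\partial$-parallel. In that case a spanning arc of $A$ in the interior of $B_P$ bounds, together with an arc in $\Sigma$, a disk transverse to $P$. By Lemma \ref{lm:nesting}, this arc is marked in $P$, and hence so is $e$, a contradiction. Thus both loops of $\partial A$ are trivial in $\Sigma$. Each consists of an end of $B_P$ and an end of $B_Q$, and the assertion follows.
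\end{proof}

\subsection{Acylindrical exteriors}

\begin{theorem}\label{teo:fourteen}
If $M$ is acylindrical and $H,H'$ are spherical fillings, then $\Delta(H,H')\leq14$.
\end{theorem}
\begin{proof}
Let $P,Q$ be the surfaces given by Theorem \ref{teo:li} for $H,H'$, respectively, positioned as in Proposition \ref{prop:position}. Let $\beta_1,\dots,\beta_l$ be the meridians of $H'$ in $\partial Q$. By Lemma \ref{lm:valence}, both surfaces have $\chi<0$, and the good non-trivial arcs form at most $3(l-1)$ families in $Q$. Moreover, some meridian $\alpha\subset\partial P$ contains at most five ends of their families in $P$.

Consider an equivalence class in $\alpha\cap\partial Q$ with an odd number of points. By Lemma \ref{lm:trivial}, the endpoints of good trivial arcs come in equivalent pairs. So the class contains an endpoint of an arc that is not good, or an endpoint of a good non-trivial arc. There are at most eight classes of the first kind. By Lemma \ref{lm:parallel}, a class of the second kind is determined by an end in $\alpha$ together with a family in $Q$. Hence, by \eqref{eq:odd},
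\[
\sum_{j=1}^l i(\alpha,\beta_j)\leq 8+5\cdot3(l-1)<15\,l,
\]
and $i(\alpha,\beta_j)\leq14$ for some $j$.
\end{proof}

\subsection{Cylindrical exteriors}
Let $W$ be the characteristic submanifold of $M$, and $F$ the union of the annuli in its frontier. They are essential. We fix a hyperbolic metric on $\Sigma$, and realize $\JSJ$ as the union of the geodesics isotopic to the loops of $\partial F$.

By the enclosing theorem \cite{JS,Joh}, every essential singular annulus in $M$ is homotopic into $W$ as a map of pairs. Hence the geodesics homotopic to its boundary loops do not cross $\JSJ$. Note also that $\JSJ\neq\emptyset$ when $M$ contains an essential annulus. Otherwise $M$ would be an I-bundle over a closed non-orientable surface, which does not embed in $\sphere$.

\begin{theorem}\label{teo:ten}
Every spherical filling of $M$ has a meridian $m$ with $i(m,\JSJ)\leq10$.
\end{theorem}
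\begin{proof}
Let $P$ be as in Theorem \ref{teo:li}. If $P$ is an essential annulus, then a meridian in $\partial P$ has intersection number zero with $\JSJ$. So assume $\chi(P)<0$. By Lemma \ref{lm:sweep}, we may assume all arcs of $P\cap F$ are good. Let $m\subset\partial P$ be a meridian containing at most five ends of the families of non-trivial arcs in $P$.

In the universal cover of $M$, fix a lift $\tilde m$ of $m$, lying in a boundary plane $\Pi$. For each end in $m$, fix a lift of its band with that end in $\tilde m$. Let $\ell\subset\Pi$ be a lift of a component of $\JSJ$ that is linked with $\tilde m$. A lift of a loop of $\partial F$ with the same endpoints as $\ell$ meets $\tilde m$ in an odd number of points. By Lemma \ref{lm:trivial}, one of these is the endpoint of a lift of a non-trivial arc. After a translation along $\tilde m$, this arc lies in one of the fixed bands, with that endpoint in the fixed end. It suffices to show that each band accounts for at most two lines $\ell$.

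Suppose one band accounts for three. Its other end lies in a boundary plane $\Pi'$. As each of its arcs spans a lift of an essential annulus, $\Pi'\neq\Pi$. The three lines are disjoint and linked with $\tilde m$, so we can label them $\ell_1,\ell_2,\ell_3$ with $\ell_2$ separating $\ell_1$ from $\ell_3$. The core of the annulus corresponding to $\ell_j$ gives a deck transformation $\gamma_j$ that preserves $\Pi$ and $\Pi'$ and has axis $\ell_j$ in $\Pi$.

For large $n$, the axis of $\gamma_1^n\gamma_3^n$ has one endpoint near an endpoint of $\ell_1$ and the other near an endpoint of $\ell_3$, so it crosses $\ell_2$. Since $\gamma_1^n\gamma_3^n$ preserves two distinct boundary planes, it defines an essential singular annulus. A boundary geodesic of this annulus crosses $\JSJ$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:distance}
Any two spherical fillings of $M$ satisfy $d(H,H')\leq16$. If $g\geq8$, then $d(H,H')\leq4$, and $d(H,H')\leq2$ when $M$ is acylindrical.
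\end{corollary}
\begin{proof}
Intersecting loops $a,b$ satisfy $d(a,b)\leq2+2\log_2i(a,b)$ by \cite{Hem}. If $d(a,b)\geq3$, then they fill $\Sigma$, and an Euler characteristic count gives $i(a,b)\geq2g-1$. When $M$ is acylindrical, apply these facts to the meridians in Theorem \ref{teo:fourteen}. Otherwise, apply them to a fixed component of $\JSJ$ and the meridians of $H$ and $H'$ given by Theorem \ref{teo:ten}.
\end{proof}

\section{Examples}\label{sec:examples}

Here we construct a simple manifold $M$ with two multicurves $\alpha,\beta\subset\partial M$ such that $M[\alpha]$ and $M[\beta]$ are handlebodies. The two fillings will extend these $2$-handle additions.

\subsection{Plumbing planar surfaces}
The \emph{type} of a vertex in an oriented graph is the pair (in-degree, out-degree).

\begin{lemma}\label{lm:graphs}
There are triangulations $G_P,G_Q$ of the $2$-sphere, with oriented edges, such that
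\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $G_P$ has $30$ vertices and $84$ edges, and its types are $(3,2)$ and $(2,6)$;
\item $G_Q$ has $42$ vertices and $120$ edges, and its types are among $(4,1)$, $(4,2)$, $(3,3)$, $(2,4)$.
\end{enumerate}
In particular, the inner product of a type in $G_P$ and a type in $G_Q$ is at least $14$.
\end{lemma}
\begin{proof}
For $G_P$, take the truncated cube and cone each of its six octagons to a new vertex. Orient the eight original triangles cyclically, and the twelve other original edges arbitrarily. Assign each of these twelve edges to one of its two octagons so that every octagon receives two; an Eulerian orientation of the octahedron does this. For each such edge, orient the spoke joining its head to the center of the assigned octagon toward the center. Orient all other spokes away from the centers.

For $G_Q$, subdivide each face of the icosahedron into four triangles. The edges joining two midpoints form a $4$-regular graph, to which we give an Eulerian orientation. At each of the twelve original vertices, orient four edges inward and one outward.
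\end{proof}

Add two \emph{extra edges} to $G_P$, oriented arbitrarily: double one edge to create a bigon, and draw a loop inside the bigon at one of its vertices. All faces are now triangles, except for one monogon. Types always refer to the graph without extra edges.

Remove from the sphere an open disk around each vertex, and one inside the monogon. The result is a planar surface $P$ with $\partial P=\alpha\cup x$, where the $30$ loops of $\alpha$ come from the vertices and $x$ lies in the monogon. The edges become $86$ oriented arcs, which we thicken to disjoint \emph{strips}. The rest of $P$ consists of $57$ hexagons and one annulus, the \emph{faces}. An arc in which a face meets $\alpha$ is a \emph{corner}. In the same way, $G_Q$ gives a planar surface $Q$ with $\partial Q=\beta\cup y$, $122$ strips, $81$ hexagons and one annulus.

Let $I=[-1,1]$, and let $K=[0,1]^3$, with the third coordinate vertical. Identify the boxes $(\text{strip})\times I\subset P\times I$, preserving orientation, with disjoint slabs $J\times[0,1]\times[0,1]$ of $K$, where each $J\subset(0,1)$ is an interval. Here the factor $I$ corresponds to $J$, and each arc is vertical, with its head at the top. Order the slabs so that the two extra edges come first and last. Likewise identify the boxes of $Q\times I$ with disjoint slabs $[0,1]\times J'\times[0,1]$. Set
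\[N_0:=K\cup(P\times I)\cup(Q\times I),\]
with no further identifications. Thus $N_0$ is the cube with the thickened faces attached along disjoint vertical rectangles in its lateral boundary, called \emph{slots}. It is a handlebody with
\[\chi(N_0)=1+(57-172)+(81-244)=-277.\]

We identify $P$ with $P\times0$ and $Q$ with $Q\times0$. The multicurves $\alpha,\beta\subset\partial N_0$ then cross in a grid on the top of $K$ and a grid on the bottom, and nowhere else. Denote by $R_1$ (top) and $R_0$ (bottom) the rectangles bounded by the outermost lines of these grids. Apart from the extra edges, a loop of $\alpha$ of type $(a_1,a_0)$ has $a_\epsilon$ strands in $R_\epsilon$, and the same is true of $\beta$.

Decompose $\partial N_0$ into three subsurfaces.
\begin{itemize}
\item $\Sigma_0$ is the union of the top and bottom of $K$ and the thickened corners. It is a regular neighborhood of $\alpha\cup\beta\cup R_0\cup R_1$.
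\item $X:=(x\cup y)\times I$.
\item $S$ is the rest. It consists of two copies of each face, the \emph{lids}, joined by the vertical rectangles between consecutive slots.
\end{itemize}

\begin{lemma}\label{lm:core}
Put $\Theta:=\Sigma_0\cup X$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Every component of $S$ has $\chi<0$, and $S$ and $\Theta$ are incompressible in $N_0$.
\item No disk in $N_0$ is bounded by an arc in $\Theta$ and a non-trivial arc in $S$.
\item If $A\subset N_0$ is an incompressible annulus with $\partial A\subset\Theta$, then its spanning arc is homotopic into $\Theta$, relative to its endpoints.
\end{enumerate}
\end{lemma}
\begin{proof}
The manifold $N_0$ collapses onto a graph $G$ with a vertex $o$ for $K$, a vertex for each face, an edge for each slot, and a loop at each of the two annular faces. All vertices other than $o$ are trivalent.

The surface $S$ collapses onto a trivalent graph with one vertex for each lid. This graph immerses in $G$: a lid covers the three directions at the vertex of its face, and a rectangle passes through $o$ using two distinct slots. The surface $\Theta$ also collapses onto a graph that immerses in $G$. The latter has two vertices over $o$, the top and the bottom, each with one direction for every slot. At each trivalent vertex of $G$, each of the three turns is taken exactly once, by a corner or by a core of $X$. This proves (i). It also identifies each lift of a component of $S$ or $\Theta$ with a subtree of the universal cover of $G$.

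A lift of a component of $S$ has valence two over $o$, and a lift of a component of $\Theta$ has valence two over the other vertices. So the intersection of two such subtrees contains at most one line. Since the components of $S$ have $\chi<0$, distinct boundary lines of a lift give distinct lines in the tree. Hence the two lifts share at most one boundary line. Lifting a disk as in (ii), we find both endpoints of its arc in $S$ on this line, so the arc is trivial.

Finally, every line in the tree takes a turn at a trivalent vertex, and each turn belongs to only one lift of a component of $\Theta$. The two boundary lines of a lift of $A$ give the same line in the tree. So they lie in the same lift, which proves (iii).
\end{proof}

\subsection{The exterior}
Fix $g\geq600$. Thicken $S\cup X$ outward to a collar, and attach $g-278$ one-handles to its outer side so that the result $Y$ is connected and $\Omega:=\partial Y-(S\cup X)$ has positive genus. This is possible since there are only $280$ lids. Then $N:=N_0\cup Y$ is a handlebody of genus $g$. Its boundary is $\Sigma=\Sigma_0\cup\Omega$, and $\Omega$ is connected.

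Both $N[\alpha]$ and $N[\beta]$ are handlebodies. Indeed, $(P\times I)[\alpha]$ is a ball. One obtains $N[\alpha]$ from it by attaching, along disks, the remaining slabs of $K$ and the thickened faces of $Q$, and then adding $Y$. The same applies to $\beta$.

By Myers \cite[Theorem 1.1]{Mye}, a proper arc in a compact connected $3$-manifold without boundary spheres is homotopic, relative to its endpoints, to an arc with simple exterior. Choose such an arc $\tau\subset Y$ joining the two annuli of $X$. Let $U\subset Y$ be the union of a collar of $X$ and a regular neighborhood of $\tau$. It is a genus two handlebody, namely the boundary connected sum of two solid tori with longitudes $x$ and $y$. The closure $Y'$ of $Y-U$ is homeomorphic to the exterior of $\tau$. Set
\[M':=N_0\cup_SY',\qquad\text{so that}\quad N=M'\cup U.\]

\begin{lemma}\label{lm:simple}
$M'$ is simple.
\end{lemma}
\begin{proof}
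The rest of $\partial Y'$, outside $S$, consists of $\Omega$ and a four-holed sphere. Thus $\partial S$ cuts $\partial Y'$ into pieces with $\chi<0$. As $Y'$ is $\partial$-irreducible, these pieces are incompressible, and $S$ is $\partial$-incompressible in $Y'$. With Lemma \ref{lm:core}(i) and (ii), innermost and outermost disk arguments show that $M'$ is irreducible and $\partial$-irreducible.

Let $A\subset M'$ be an essential annulus or torus, isotoped to minimize first $\#(\partial A\cap\partial S)$ and then the number of components of $A\cap S$. These components are non-trivial in both surfaces.

If they are arcs, then a component of $A\cap Y'$ is a rectangle. Its boundary bounds a disk in $\partial Y'$, which $\partial S$ meets in two arcs. An outermost subdisk lies in $S$ or in $\partial M'$. The former makes an arc of $A\cap S$ trivial, and the latter contradicts minimality.

If they are loops, then a component of $A\cap Y'$ is an annulus parallel to an annulus in $\partial Y'$. The latter contains at most one loop of $\partial S$, and pushing across the parallelism contradicts minimality.

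So $A$ misses $S$. If $A\subset Y'$, then it is an annulus parallel to one in $\partial Y'$ that contains no loop of $\partial S$, so it is inessential. If $A\subset N_0$, then it is an annulus, since $N_0$ is a handlebody, and it is inessential by Lemma \ref{lm:core}(iii).
\end{proof}

Let $U^*$ be the exterior of Kinoshita's $\theta$-curve. Its three constituent knots are trivial, and $U^*$ is simple \cite{Thu,PZ}; see also \cite{CT}. Let $x^*,y^*\subset\partial U^*$ be meridians of two of its edges. Then $U^*[x^*]$ is a solid torus with longitude $y^*$, and $U^*[y^*]$ is a solid torus with longitude $x^*$. The triple $(U,x,y)$ has the same property.

Split each of $\partial U$ and $\partial U^*$ into two once-punctured tori, one containing each of the two given loops. The torus containing $y$ contains a meridian of $U[x]$, and this meets $y$ once. The corresponding statement holds for the other three tori. Hence there is a homeomorphism $\partial U\rightarrow\partial U^*$ that sends $x,y$ to $x^*,y^*$ and matches these meridians. It induces boundary maps that extend to homeomorphisms
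\[U[x]\cong U^*[x^*],\qquad U[y]\cong U^*[y^*].\]
Use it to define $M:=M'\cup U^*$, so that $\partial M=\Sigma$.

\begin{lemma}\label{lm:exterior}
$M$ is simple, and $M[\alpha]$ and $M[\beta]$ are handlebodies.
\end{lemma}
\begin{proof}
A union of two simple manifolds along a boundary component of genus two is simple, by the argument for loops in Lemma \ref{lm:simple}. In $M'[\alpha]$, the surface $P$ caps off to a disk bounded by $x$. A regular neighborhood of the union of this disk and $U^*$ is $U^*[x^*]$. Replacing it with $U[x]$ does not change the manifold, so $M[\alpha]\cong N[\alpha]$. Similarly $M[\beta]\cong N[\beta]$.
\end{proof}

\subsection{The fillings}
We describe $H$; the filling $H'$ is obtained by exchanging the roles of $\alpha$ and $\beta$.

The strands of $\alpha$ cut $R_\epsilon$ into narrow rectangles, the \emph{gaps of color $\epsilon$}. Each gap has two sides in $\alpha$ and two sides in $\beta$. The surface $\Sigma_\alpha:=\partial M[\alpha]$ is obtained by cutting $\Sigma$ along $\alpha$ and capping off with $60$ disks. Regard these disks as the vertices, and the gaps as the edges, of a graph in $\Sigma_\alpha$, the \emph{gap graph}. It has the following properties.
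\begin{enumerate}[label=(G\arabic*)]
\item\label{itm:valence} A vertex arising from a loop of type $(a_1,a_0)$ has at least $a_\epsilon$ edge-ends of color $\epsilon$. This holds because the outermost strands come from extra edges, so every other strand has a gap on both sides.
\item\label{itm:cycle} Every cycle is non-separating in $\Sigma_\alpha$. Indeed, since $\Omega$ is connected, for each gap there is a loop that crosses it once and misses the rest of the graph.
\item\label{itm:mono} For each $\epsilon$, there is a cycle $\gamma_\epsilon$ of color $\epsilon$, since there are $85>60$ edges of that color. For $\beta$, the count is $121>84$.
\end{enumerate}

\begin{lemma}\label{lm:filling}
There are infinitely many handlebodies $H_0$ with $M[\alpha]\cup H_0\cong\sphere$ such that every meridian of $H_0$ meets each of $\gamma_0,\gamma_1$ at least five times.
\end{lemma}
\begin{proof}
By Minsky-Moriah-Schleimer \cite[Theorem 3.1]{MMS}, for all $h\geq2$ and $n>0$, some knot exterior has a genus $h$ Heegaard splitting of distance greater than $n$. Filling in the knot gives a Heegaard splitting $\sphere=W_*\cup H_*$ and a non-separating meridian $c$ of $W_*$ at distance greater than $n$ from all meridians of $H_*$.

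Let $h$ be the genus of $\Sigma_\alpha$. Identify $W_*$ with $M[\alpha]$ so that $c$ becomes a fixed non-separating meridian, and let $H_0:=H_*$. As $n\rightarrow\infty$, the distance from $\gamma_\epsilon$ to the meridians of $H_0$ tends to infinity, and hence so does the least intersection number.
\end{proof}

Let $H$ be the union of such an $H_0$ and the $2$-handles attached along $\alpha$. It is a spherical filling of $M$, the loops of $\alpha$ are meridians, and cutting $H$ along their disks gives $H_0$.

The regions of $\Sigma-(\alpha\cup\beta)$ are the squares of the two grids and one region of positive genus, so there is no bigon. Neither $\alpha$ nor $\beta$ separates $\Sigma$. Hence there is a hyperbolic metric in which both are geodesic. We represent meridians of $H$ by geodesics, slightly perturbed into general position unless they lie in $\alpha$, and similarly for $H'$ and $\beta$.

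For a meridian $m$ of $H$, let $n_\epsilon(m)$ be the number of subarcs of $m$ that cross a gap of color $\epsilon$ from one $\beta$-side to the other. If $m\subset\alpha$, let it be the number of strands of $m$ in $R_\epsilon$. Define $n'_\epsilon(m')$ in the same way for meridians $m'$ of $H'$. The arcs counted by $n_\epsilon$ and $n'_\epsilon$ traverse $R_\epsilon$ in transverse directions, so
\begin{equation}\label{eq:grid}
i(m,m')\geq n_1(m)\,n'_1(m')+n_0(m)\,n'_0(m').
\end{equation}
The next lemma is a wave argument in the style of the Casson-Gordon rectangle condition.

\begin{lemma}\label{lm:waves}
Let $w_0,w_1\geq0$, and let $\mu$ be the minimum of $w_1a_1+w_0a_0$ over the types $(a_1,a_0)$ in $G_P$. If $\mu\geq2\max(w_0,w_1)$, then every meridian $m$ of $H$ satisfies
\[w_1n_1(m)+w_0n_0(m)\geq\mu.\]
The same holds for $G_Q$, $H'$ and $n'_\epsilon$.
\end{lemma}
\begin{proof}
This is clear if $m\subset\alpha$. Otherwise, consider the intersection of a disk bounded by $m$ with the disks bounded by $\alpha$. If $m\cap\alpha=\emptyset$, put $c:=m$. If not, two outermost subdisks give two subarcs of $m$ with disjoint interiors, the \emph{waves}, and we let $c$ be either of them. A wave meets $\alpha$ only at its endpoints, which lie on a single vertex $v$ of the gap graph. Let $\hat c\subset\Sigma_\alpha$ be the loop $c$ in the first case, and the wave $c$ closed up by a chord of $v$ in the second. Then $\hat c$ bounds a disk in $H_0$.

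Write $w(c):=w_1n_1(c)+w_0n_0(c)$. It suffices to show that $w(c)\geq\mu$ for a loop, and $w(c)\geq\mu/2$ for a wave. Represent each edge of the gap graph by an arc joining the $\alpha$-sides of its gap. We choose it to meet $c$ once for each subarc crossing that gap between its $\beta$-sides, and nowhere else. Giving weight $w_\epsilon$ to the edges of color $\epsilon$, we see that $w(c)$ is the weighted number of points in which $c$ meets the edges.

\textbf{Case $1$: $\hat c$ is a meridian of $H_0$.}
The cycle $\gamma_\epsilon$ meets the chord at most once, so $n_\epsilon(c)\geq4$ by Lemma \ref{lm:filling}. Each of $G_P,G_Q$ has a type with both entries at most $4$. Hence $w(c)\geq\mu$.

\textbf{Case $2$: $\hat c$ bounds a disk in $\Sigma_\alpha$.}
Let $\mathcal V$ be the set of vertices inside this disk, not counting $v$, and let $r:=\#\mathcal V$. Since $m$ is non-trivial and forms no bigon with $\alpha$, we have $r\geq1$. Let $\Phi$ be the set of edges that are incident to $\mathcal V$ and miss $c$. They lie in the disk, so by \ref{itm:cycle} they form a forest on $\mathcal V$, or on $\mathcal V\cup\{v\}$ in the case of a wave. Thus $\Phi$ has at most $2r-2$ edge-ends in $\mathcal V$ for a loop, and at most $2r-1$ for a wave. Each has weight at most $\mu/2$.

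Every other edge meets $c$ at least as often as it has ends in $\mathcal V$. By \ref{itm:valence}, the total weight of all edge-ends in $\mathcal V$ is at least $r\mu$. Therefore
\[w(c)\geq r\mu-(2r-2)\tfrac\mu2=\mu\quad\text{or}\quad w(c)\geq r\mu-(2r-1)\tfrac\mu2=\tfrac\mu2,\]
respectively.
\end{proof}

\begin{theorem}\label{teo:sharp}
The manifold $M$ is a hyperbolic genus $g$ handlebody-knot exterior, and its spherical fillings $H,H'$ satisfy $\Delta(H,H')=14$ and $d(H,H')=2$. They can be chosen so that no homeomorphism $M\cup H\rightarrow M\cup H'$ sends $H$ to $H'$.
\end{theorem}
\begin{proof}
By Lemma \ref{lm:exterior}, $M$ is simple, so it is hyperbolic with totally geodesic boundary by Thurston's hyperbolization theorem.

Let $m,m'$ be meridians of $H,H'$, and put $(b_1,b_0):=(n'_1(m'),n'_0(m'))$. Apply Lemma \ref{lm:waves} to $H'$ with $(w_1,w_0)=(3,2)$ and with $(w_1,w_0)=(2,6)$. In both cases $\mu\geq14\geq2\max(w_0,w_1)$ by Lemma \ref{lm:graphs}. Hence
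\[3b_1+2b_0\geq14,\qquad 2b_1+6b_0\geq14.\]
Now apply Lemma \ref{lm:waves} to $H$ with $(w_1,w_0)=(b_1,b_0)$. The displayed inequalities say that $\mu\geq14$. Also $\mu\geq2(b_0+b_1)$, since both entries of each type in $G_P$ are at least $2$. With \eqref{eq:grid}, we conclude that
\[i(m,m')\geq b_1n_1(m)+b_0n_0(m)\geq14.\]
Theorem \ref{teo:fourteen} then gives $\Delta(H,H')=14$. In particular $d(H,H')\geq2$, and equality holds because $\Omega$ contains a non-trivial loop disjoint from $\alpha\cup\beta$.

Finally, the mapping class group of the simple manifold $M$ is finite \cite{Joh}. So only finitely many of the infinitely many choices of $H$ in Lemma \ref{lm:filling} give a handlebody-knot equivalent to the one given by $H'$, or to its mirror image.
\end{proof}

\end{document}
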